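\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[textwidth=15.5cm,textheight=23.4cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\let\leq\leqslant
\let\geq\geqslant
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em}
\newcommand{\HH}{\mathbb H}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[A dimension bound for hyperbolic Coxeter polytopes]
{A short proof of a dimension bound for finite-volume hyperbolic
Coxeter polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Zheng showed, with extensive computer calculation, that
finite-volume hyperbolic Coxeter polytopes do not exist above dimension
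$81$. We give a short proof which can be checked by hand and which
excludes dimension $81$ as well. Triangular and quadrilateral 2-faces
are charged to their edges, and the charge on an edge is controlled by
the number of nodes of a minimal indefinite subdiagram.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\HH^n$ denote hyperbolic space of dimension $n$. A convex polytope
in $\HH^n$ is a \emph{Coxeter polytope} if each dihedral angle has the
form $\pi/m$ with $m\geq2$ an integer. The Coxeter polytopes of finite
volume are exactly the chambers of the discrete reflection groups of
finite covolume. They were described by Poincar\'e \cite{Poincare} for
$n=2$ and by Andreev \cite{Andreev} for $n=3$.

Unlike their spherical and Euclidean counterparts, these polytopes exist
only in bounded dimension. Building on an inequality of Nikulin
\cite{Nikulin}, Vinberg \cite{Vinberg84} obtained $n\leq29$ in the
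compact case. For finite volume, Prokhorov \cite{Prokhorov} and
Khovanskii \cite{Khovanskii} obtained $n\leq995$, while the largest known
example, found by Borcherds \cite{Borcherds}, has $n=21$. Guo and Zheng
\cite{GZ} recently lowered the bound to $81$, and Kolpakov
\cite{KolpakovLP} has since reported the bound $57$. Both results depend
on machine computation. The first uses about $79\,000$ matrix
certificates and a search through $2.7$ million lists of cusp dimensions.
The second uses linear programming certificates, together with local
estimates and tables from a companion manuscript. We prove the following
theorem without a computer.

\begin{thm}\label{thm:main}
Every finite-volume Coxeter polytope in $\HH^n$ satisfies $n\leq80$.
\end{thm}

This contains the main theorem of \cite{GZ}, though it does not reach
Kolpakov's bound. The outside results we use are Vinberg's description
of the faces and the classical lists of elliptic, parabolic, and minimal
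indefinite diagrams. From the last list we need only that there are at
most ten nodes, and the shape of the three diagrams with exactly ten.

The framework is Vinberg's. A polytope of large dimension has many
triangular or quadrilateral 2-faces, and one shows by a weighting that a
Coxeter polytope has few. As in \cite{Vinberg84,Prokhorov}, the local
input is that two indefinite subdiagrams must meet or be joined. From
Guo and Zheng we take two further ideas: keeping a cusp term in the
face count, and giving a triangle more than twice the weight of a
quadrilateral. Our face count, Lemma~\ref{lem:count}, is a form of theirs,
and it is stated with other coefficients in
\cite[Section~3.1]{KolpakovLP}. We derive it directly from a generic
linear function, following the method of Khovanskii \cite{Khovanskii}.

The new ingredient is the weighting. In \cite{Vinberg84,Prokhorov,GZ} a
weight is read off from two marked nodes of a semidefinite diagram,
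mainly from their distance, and the difficulty lies in verifying that
every quadrilateral receives enough. We attach to each edge one minimal
indefinite subdiagram, which serves both endpoints, and let the weights
depend on it. The subdiagrams belonging to adjacent sides of a
quadrilateral touch, so together they cover a path between two marked
nodes. We charge the quadrilateral to the side whose subdiagram contains
the midpoint of this path. The estimate for quadrilaterals is then
almost automatic, and each node of the subdiagram accounts for a charge
of at most four. At a cusp we use this rule in at most one simplex
factor. In the other factors we pay for every 2-face, and the allowance
at the two ends of an edge covers the cost.

Much smaller bounds hold in special classes. Esselmann \cite{Esselmann}
proved $n\leq21$ for noncompact arithmetic polytopes, and Kolpakov
\cite{KolpakovRA} proved $n\leq8$ for right-angled ones. Further results
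of this kind are surveyed in \cite[Section~1]{GZ}.

Section~\ref{sec:prelim} collects the background.
Section~\ref{sec:comparison} reduces the theorem to the construction of
weights. Section~\ref{sec:weights} defines them and bounds their sums
over 2-faces from below. Section~\ref{sec:sums} bounds their sums at
edges from above and estimates the cusp terms.
Section~\ref{sec:conclusion} completes the proof.

\section{Preliminaries}\label{sec:prelim}

Throughout, $P\subset\HH^n$ is a finite-volume Coxeter polytope and
$N=n-1$. We identify $P$ with its closure in the Klein model. It is then
a compact convex polytope, whose vertices are finite or ideal.

\subsection{Hyperbolic Coxeter polytopes}

The nodes of the Coxeter diagram of $P$ are its facets. The outward unit
normals $\nu_i\in\mathbb R^{n,1}$ satisfy
$\langle\nu_i,\nu_j\rangle\leq0$ for $i\neq j$, and two nodes are
\emph{adjacent} when this product is nonzero. We identify a set of nodes
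with the subdiagram it induces. A subdiagram is \emph{elliptic} if its
Gram matrix is positive definite, \emph{semidefinite} if this matrix is
positive semidefinite, and \emph{indefinite} otherwise. A connected
semidefinite diagram which is not elliptic is \emph{parabolic}.

\begin{thm}[{Vinberg \cite[Section~3]{Vinberg85}}]\label{thm:faces}
\leavevmode
\begin{enumerate}
\item Assigning to a face the set of facets containing it is a bijection
from the faces of codimension $k$ that meet $\HH^n$ to the elliptic
subdiagrams with $k$ nodes.
\item The components $\Sigma_1,\dots,\Sigma_r$ of the diagram of all
facets through an ideal vertex are parabolic. The horospherical link of
the vertex is a product $\Delta_1\times\dots\times\Delta_r$ of Euclidean
simplices, and the facets of $\Delta_i$ correspond to the nodes of
$\Sigma_i$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:common}
A set $J$ of facets is semidefinite if and only if its members have a
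common point in $P$.
\end{lem}

\begin{proof}
A common point gives a timelike or null vector orthogonal to all the
normals, so $J$ is semidefinite. For elliptic $J$ the converse is
Theorem~\ref{thm:faces}(i). Otherwise $J$ has a parabolic component, whose
Gram matrix has a kernel vector with positive coordinates $\xi_i$ by the
Perron--Frobenius theorem. The vector $\sum\xi_i\nu_i$ is null and has
negative product with interior points of $P$. Its product with each
$\nu_j$ is nonpositive, and is zero for $j\in J$. It therefore represents
a common ideal point.
\end{proof}

From Coxeter's classification we need three facts. Labels are ignored in
the first two.

\begin{thm}[{\cite{Coxeter}; see \cite[Chapter~2]{Humphreys}}]
\label{thm:coxeter}
\leavevmode
\begin{enumerate}
\item A connected elliptic diagram is a path, possibly with one extra
leaf attached.
\item A parabolic diagram with more than nine nodes is a cycle, a path
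with at most one extra leaf, or a path with two leaves attached at each
end (type $\wt D$).
\item If a node is attached to $E_8$ and the result is semidefinite, then
this node is adjacent to the end of the longest arm of $E_8$, and the
result is $\wt E_8$.
\end{enumerate}
\end{thm}

An indefinite diagram is \emph{minimal} if all its proper subdiagrams are
semidefinite. It is then connected. It is also nonsingular, since a kernel
vector could be used to cancel a coordinate of a negative vector. Apart
from a pair of ultraparallel facets, the minimal indefinite diagrams are
thus the Lann\'er and quasi-Lann\'er diagrams, which are classified.

\begin{thm}[{\cite{Lanner,Chein}; see
\cite[Sections~6.8--6.9]{Humphreys}}]\label{thm:ten}
A minimal indefinite diagram has at most ten nodes. Exactly three have
ten nodes. Each of them arises from $E_8$ by attaching two leaves, or a
path with two further nodes, to the end $y$ of the longest arm.
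\end{thm}

In a diagram with ten nodes, we call $y$ and the two added nodes the
\emph{tail}. The tail is connected.

\subsection{Product links}

The \emph{factors} at an ideal vertex $v$ are the diagrams $\Sigma_i$ of
Theorem~\ref{thm:faces}(ii). At a finite vertex the link is a simplex, and
we regard all $n$ facets through $v$ as a single factor, whether or not
they form a connected diagram. In both cases put $d_i=|\Sigma_i|-1$ and
number the factors so that
\[
d_1\geq\dots\geq d_r\geq1,\qquad d_1+\dots+d_r=N.
\]
The edges of $P$ at $v$ correspond to the $V_v=\prod_i(d_i+1)$ vertices of
the link. A \emph{corner} at $v$ is an incidence of $v$ with a 2-face.
Corners correspond to edges of the link, so there are $NV_v/2$ of them.
An edge of the link runs in the direction of one simplex $\Delta_i$, and
we say that the corner \emph{belongs} to $\Sigma_i$. Define
\begin{equation}\label{eq:mu}
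\mu_v=\frac1{V_v}\sum_{x}\Bigl|x_1+\dots+x_r-\frac N2\Bigr|,
\qquad \beta_v=2N-7\mu_v,
\end{equation}
where $x$ ranges over the integer vectors with $0\leq x_i\leq d_i$.

\begin{lem}\label{lem:mu}
For every $M\geq d_1+1$,
\[
\mu_v\leq\frac M4+\frac1{12M}\sum_{i\geq2}d_i(d_i+2).
\]
\end{lem}

\begin{proof}
Let $I_M(s)$ be the mean of $|s+\tau|$ over $\tau\in[-M/2,M/2]$. It equals
$M/4+s^2/M$ for $|s|\leq M/2$ and $|s|$ otherwise, so always
$I_M(s)\leq M/4+s^2/M$. By convexity of the absolute value, the mean of
$|s+x_1-d_1/2|$ over $x_1=0,\dots,d_1$ is at most
$I_{d_1+1}(s)\leq I_M(s)$. Now put $s=\sum_{i\geq2}(x_i-d_i/2)$ and
average. The summands are independent, with mean zero and variance
$d_i(d_i+2)/12$.
\end{proof}

\section{The facewise--edgewise comparison}\label{sec:comparison}

Write $k(F)$ for the number of sides of a 2-face $F$. The expression
$14-3k(F)$ equals $5$ on a triangle and $2$ on a quadrilateral, and is
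negative on all other 2-faces.

\begin{lem}\label{lem:count}
Summing over all 2-faces and over all edges, we have
\[
\sum_F\bigl(14-3k(F)\bigr)\geq\sum_{e=uv}(\beta_u+\beta_v).
\]
\end{lem}

\begin{proof}
Choose a linear function on the Klein model which separates the vertices
of $P$. At a vertex $v$, give an edge the sign $\epsilon=+1$ if the
function increases along it away from $v$, and $\epsilon=-1$ otherwise.
Call a corner \emph{mixed} if its sides have opposite signs. A $k$-gon has
$k-2$ mixed corners, so the left-hand side equals
\begin{equation}\label{eq:corners}
4\cdot\#\{\text{corners}\}-7\cdot\#\{\text{mixed corners}\}.
\end{equation}

Fix $v$. We can number the vertices of each $\Delta_i$ by $0,\dots,d_i$ so
that $\epsilon(x_1,\dots,x_r)$ is nondecreasing in every coordinate. This
is clear if $r=1$ or if $\epsilon$ is constant. Otherwise $v$ is ideal, and
the level set through $v$ is a vertical hyperplane in the upper
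half-space model with $v=\infty$. Hence $\epsilon$ is the sign of an affine
function on $\prod_i\Delta_i$. Such a function is a sum of functions on the
$\Delta_i$, and we order the vertices of $\Delta_i$ by the $i$th summand.

Orient each edge of the link towards the larger coordinate. Along an edge
$x\to x'$, the difference $\epsilon(x')-\epsilon(x)$ is $2$ if the corner is
mixed and $0$ if not. At $x$, the in-degree minus the out-degree is
$2\sum_ix_i-N$. The number of mixed corners at $v$ is therefore
\[
\sum_x\epsilon(x)\Bigl(x_1+\dots+x_r-\frac N2\Bigr)\leq V_v\mu_v.
\]
(For a cube this is O'Neil's bound on the number of edges cut by a
hyperplane \cite{ONeil}.) Thus $v$ contributes at least $V_v\beta_v$ to
\eqref{eq:corners}, and $V_v$ is the number of edges at $v$.
\end{proof}

Suppose that a weight $w(F,e)\geq0$ is given for every 2-face $F$ and
every side $e$ of $F$. The \emph{facewise} and \emph{edgewise} sums are
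\[
\sigma(F)=\sum_{e\subset F}w(F,e),\qquad W(e)=\sum_{F\supset e}w(F,e).
\]

\begin{prop}\label{prop:criterion}
If $\sigma(F)\geq5$ for all triangles and $\sigma(F)\geq2$ for all
quadrilaterals, then some edge $e=uv$ has $W(e)\geq\beta_u+\beta_v$.
\end{prop}

\begin{proof}
We have $\sum_eW(e)=\sum_F\sigma(F)\geq\sum_F(14-3k(F))$. Apply
Lemma~\ref{lem:count}.
\end{proof}

\section{Weights and facewise estimates}\label{sec:weights}

From now on suppose that $N\geq80$. At each vertex, call the factor
$\Sigma_1$ \emph{principal} if $d_1\geq27$, and call every other factor
\emph{minor}. A vertex thus has at most one principal factor, and a finite
vertex always has one. A corner is principal or minor according to the
factor to which it belongs.

\subsection{The diagram of an edge}

Let $T_e$ be the elliptic diagram of the $N$ facets containing an edge $e$.
The 2-faces containing $e$ are indexed by the nodes $t\in T_e$: the face
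$F_t$ is the intersection of the facets in $T_e\setminus\{t\}$. At an
endpoint of $e$, the set $T_e$ omits exactly one node $a_i$ from each
factor $\Sigma_i$. If $t\in\Sigma_i$, then the corner of $F_t$ at this
endpoint belongs to $\Sigma_i$, and its other side is cut out by $a_i$.

\begin{lem}\label{lem:edge}
Let $a$ and $c$ be omitted nodes at the two ends of $e$. Then
$T_e\cup\{a,c\}$ is indefinite. Each of its indefinite subdiagrams
contains $a$, $c$, and every $t$ for which $F_t$ is a triangle with its
other sides cut out by $a$ and $c$. There are at most eight such $t$.
\end{lem}

\begin{proof}
The facet $a$ meets $e$ only in one endpoint, and $c$ meets it only in the
other, so $T_e\cup\{a,c\}$ has no common point. After deleting $a$, $c$, or
such a node $t$, the remaining facets share an endpoint of $e$ or the third
vertex of $F_t$. Now use Lemma~\ref{lem:common} and Theorem~\ref{thm:ten}.
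\end{proof}

Fix a linear order on the sets of facets in which smaller sets come first.
Suppose that both ends of $e$ have a principal factor, and let
$X_e=\{a,c\}$ consist of the nodes omitted from these two factors. Define
\[
L_e=\text{the first indefinite subset of }T_e\cup X_e.
\]
It is minimal indefinite and contains $X_e$.

For each minimal indefinite diagram $L$ and each pair $X\subseteq L$ we
choose, once and for all, one or two disjoint connected subsets of $L$,
called \emph{stems}. Each stem contains exactly one node of $X$, its
\emph{root}.
\begin{enumerate}
\item If $|L|\leq9$, partition $L$ into two stems, by removing from a
spanning tree one edge of the path between the two nodes of $X$.
\item If $|L|=10$ and $X$ lies in the tail, partition the tail into two
stems.
\item If $|L|=10$ and $X$ does not lie in the tail, take a single stem: the
tail together with the path joining it to a nearest node of $X$.
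\end{enumerate}
Let $U$ be the union of the stems. In all three cases
\begin{equation}\label{eq:36}
4|U|+2\,|L\setminus(U\cup X)|\leq36.
\end{equation}
Indeed, the left-hand side is $4|L|$ in (i) and $26$ in (ii), while in (iii)
the two cardinalities add up to nine. The stems of $L_e$ are those chosen
for the pair $(L_e,X_e)$.

\begin{lem}\label{lem:exposed}
A node of $T_e\setminus L_e$ which is adjacent to $L_e$ is adjacent to a
stem of $L_e$.
\end{lem}

\begin{proof}
We may assume that $|L_e|=10$, so that the stems cover the tail. A node
adjacent to $L_e$ but not to the tail is attached to $E_8$ and not to $y$.
By Theorem~\ref{thm:coxeter}(iii), it forms with $E_8$ an indefinite diagram
with nine nodes. This contradicts the choice of $L_e$.
\end{proof}

\subsection{The weight rule}

Let $K$ be a stem of $L_e$ with root $a$. Consider a path
$a=x_0,x_1,\dots,x_\ell$ of distinct nodes in $T_e\cup\{a\}$, with
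$\ell\geq1$, and let $j$ be the largest index with $x_0,\dots,x_j\in K$.
The \emph{score} of the path is
\[
2\ \text{ if }\ell\leq2j,\qquad 1\ \text{ if }\ell=2j+1,\qquad
0\ \text{ otherwise}.
\]
In words, a path scores $2$ if it stays in $K$ up to its midpoint, and $1$
if its midpoint lies on the edge by which it leaves $K$. For $t\in T_e$,
let $s_K(t)$ be the largest score of a path from $a$ to $t$, or zero if
there is no such path. Note that $s_K(t)=2$ for $t\in K\setminus\{a\}$.

The weight depends on the two corners of $F_t$ at the ends of $e$:
\begin{equation}\label{eq:weight}
w(F_t,e)=
\begin{cases}
2,&\text{both are minor},\\
3/2,&\text{exactly one is minor and $F_t$ is a triangle},\\
1,&\text{exactly one is minor and $F_t$ is not a triangle},\\
2,&\text{both are principal and }t\in L_e,\\
\max_Ks_K(t),&\text{both are principal and }t\notin L_e.
\end{cases}
\end{equation}
The maximum is taken over the stems of $L_e$.

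\subsection{Triangles and quadrilaterals}

\begin{prop}\label{prop:facewise}
Every triangle has $\sigma(F)\geq5$, and every quadrilateral has
$\sigma(F)\geq2$.
\end{prop}

\begin{proof}
A polygon has an even number of sides joining a minor corner to a
principal one. In a triangle, these sides have weight $3/2$, and the others
have weight $2$ by Lemma~\ref{lem:edge}. The total is $5$ or $6$. A
quadrilateral with a minor corner has weight at least $1$ on both sides at
that corner.

It remains to treat a quadrilateral $F$ with four principal corners. Let
$S$ be the set of facets containing $F$. Let $a,b,c,d$ be the facets cutting
out its sides $e_a,e_b,e_c,e_d$, in cyclic order, and put $X=\{a,c\}$ and
$Y=\{b,d\}$. Thus $T_{e_b}=S\cup\{b\}$ and $X_{e_b}=X$, and similarly for the
other sides. If $t\in L_{e_t}$ for some $t\in X\cup Y$, that side has weight
$2$. Assume that this does not happen. Then $L_{e_b}$ and $L_{e_d}$ both
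equal the first indefinite subset $L_X$ of $S\cup X$, and they have the same
stems. Likewise $L_{e_a}=L_{e_c}=L_Y\subseteq S\cup Y$.

The union $L_X\cup L_Y$ is connected, since otherwise $\mathbb R^{n,1}$ would
contain two orthogonal timelike vectors. As $L_Y\not\subseteq L_X$, some node
of $L_Y\setminus L_X$ is adjacent to $L_X$. This node lies in $T_{e_b}$ or
$T_{e_d}$, so by Lemma~\ref{lem:exposed} it is adjacent to a stem $K$ of
$L_X$. Hence $K\cup L_Y$ is connected, and the root of $K$ is not in $L_Y$.
By the same argument, some node of $K$ is adjacent to a stem $K'$ of $L_Y$.
By symmetry we may assume that the roots of $K$ and $K'$ are $a$ and $b$.

Choose a shortest walk $a=x_0,\dots,x_\ell=b$ such that, for some
$0\leq j<\ell$,
\[
x_0,\dots,x_j\in K,\qquad x_{j+1},\dots,x_\ell\in K'.
\]
Its nodes are distinct, because cutting out a loop would give a shorter walk
of the same form. It lies in
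$K\cup K'\subseteq S\cup\{a,b\}=T_{e_b}\cup\{a\}=T_{e_a}\cup\{b\}$. Put
$j'=\ell-1-j$. If $j>j'$, then $\ell\leq2j$, so $w(F,e_b)=2$. If $j<j'$, the
reversed path gives $w(F,e_a)=2$. If $j=j'$, both weights are at least $1$.
\end{proof}

\section{Weight sums at edges and cusp terms}\label{sec:sums}

\subsection{The total weight at an edge}

\begin{lem}\label{lem:stem}
Every stem $K$ of $L_e$ satisfies $\sum_{t\in T_e}s_K(t)\leq4|K|$.
\end{lem}

\begin{proof}
Let $a$ be the root and $\Omega\supseteq K$ its component in $T_e\cup\{a\}$.
The diagram $\Omega$ is elliptic or is a principal factor at an ideal vertex,
so it has one of the shapes in Theorem~\ref{thm:coxeter}(i) or (ii). Follow a
path from $a$, and suppose that exactly its first $j$ steps stay in $K$. Its
nodes score $2$ up to depth $2j$, then $1$ at depth $2j+1$, and $0$ beyond.
Their total is at most $4j+1$.

If $\Omega$ is a path or a cycle, there are at most two directions from $a$,
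with $j_1+j_2\leq|K|-1$. (A cycle is not contained in $K$, as it has at least
$28$ nodes.) The total is at most $4|K|-2$.

Let $\Omega$ be a path with an extra leaf. If this leaf is not $a$, it adds at
most $2$ to the previous bound. If it is $a$ and $K=\{a\}$, the total is $1$.
If it is $a$ and $|K|>1$, the two paths from $a$ share one node after $a$,
which lies in $K$ and scores $2$. Then $j_1+j_2\leq|K|$, and the total is at
most $(4|K|+2)-2$.

Finally let $\Omega$ have type $\wt D$, and suppose first that $a$ is not a
leaf. Each of the two sides of $a$ has one node at every depth, except for two
nodes at its last depth $h$. Let $j$ be the greatest depth reached by $K$ on
that side. Its total is at most $2h+2$ if $h\leq2j$, and at most $4j+2$ in
every case. The two sides give at most $4(|K|-1)+4$. If $a$ is a leaf, there
is only one such side, and the twin of $a$ adds at most $2$.
\end{proof}

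For a vertex $v$, put $\delta_v=1$ if $v$ has a principal factor and
$\delta_v=0$ otherwise. Summing over the minor factors at $v$, define
\[
A_v=\sum_{\Sigma_i\text{ minor}}d_i,\qquad
B_v=\frac12\sum_{\Sigma_i\text{ minor}}\min(d_i,8).
\]

\begin{prop}\label{prop:edgewise}
Every edge $e=uv$ satisfies
\[
W(e)\leq A_u+A_v+\delta_vB_u+\delta_uB_v+36\,\delta_u\delta_v.
\]
\end{prop}

\begin{proof}
Faces whose corners at $u$ and $v$ are both principal occur only if
$\delta_u\delta_v=1$. Their total weight is at most
\[
\sum_K\sum_ts_K(t)+2\,|L_e\setminus(U\cup X_e)|\leq36,
\]
by Lemma~\ref{lem:stem} and \eqref{eq:36}. Any other face has weight $1$ for
each minor corner at an end of $e$, and these units add up to $A_u+A_v$. There
is an additional $1/2$ for each triangle with exactly one such corner. By
Lemma~\ref{lem:edge}, at most $\min(d_i,8)$ triangles on $e$ have their corner
at $u$ in a given minor factor $\Sigma_i$ and a principal corner at $v$. This
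gives the term $\delta_vB_u$, and $\delta_uB_v$ is symmetric.
\end{proof}

\subsection{Bounds for the vertex terms}

\begin{lem}\label{lem:vertex}
If $\delta_v=1$, then $\beta_v>A_v+B_v+18$. If $\delta_v=0$, then
$\beta_v>A_v+B_v-18$ and $\beta_v>A_v$.
\end{lem}

\begin{proof}
Put $G=7\mu_v+\frac12\sum_{i\geq2}\min(d_i,8)$. By Lemma~\ref{lem:mu},
\[
G\leq\frac{7M}4+\sum_{i\geq2}d_i\,g(d_i),\qquad
g(d)=\frac{\min(d,8)}{2d}+\frac{7(d+2)}{12M}.
\]
The function $g$ is increasing on $[1,8]$ and convex on $[8,\infty)$. So if
$D\geq\max(d_1,8)$ and $\gamma\geq\max(g(8),g(D))$, then
\begin{equation}\label{eq:G}
G\leq\tfrac74M+\gamma(N-d_1).
\end{equation}
We use the following values. In the last two rows $g(8)$ and $g(D)$ decrease
with $d_1$, so they need only be evaluated at $d_1=17$ and $d_1=27$.
\[
\begin{array}{c|cc|cc|c}
\toprule
&M&D&g(8)\leq&g(D)\leq&\gamma\\
\midrule
d_1\leq16&19&16&0.808&0.803&0.808\\
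17\leq d_1\leq26&d_1+1&d_1&0.825&0.852&0.86\\
d_1\geq27&d_1+1&d_1&0.709&0.753&0.753\\
\bottomrule
\end{array}
\]

If $d_1\geq27$, then $A_v=N-d_1$, and the claim reads $G<N+d_1-18$. It follows
from \eqref{eq:G}, since $N\geq80$ gives
\[
G\leq1.75+d_1+0.753N<N+d_1-18.
\]
If $d_1\leq26$, then $A_v=N$, and the first claim reads
$G+\frac12\min(d_1,8)<N+18$. By \eqref{eq:G}, the left-hand side is at most
\[
33.25+0.808N\quad(d_1\leq16),\qquad
5.75+0.89d_1+0.86N\leq28.89+0.86N\quad(17\leq d_1\leq26).
\]
Both bounds are less than $N+18$ for $N\geq80$. The second claim reads
$7\mu_v<N$. As $(d+2)(N-d)$ increases for $d\leq26$, Lemma~\ref{lem:mu} with
$M=27$ gives
\[
7\mu_v\leq\frac{189}4+\frac7{324}(d_1+2)(N-d_1)
\leq\frac{189}4+\frac{49}{81}(N-26)<N.\qedhere
\]
\end{proof}

\section{The bound \texorpdfstring{$n\leq80$}{n <= 80}}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
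Suppose that $n\geq81$, and use the weights \eqref{eq:weight}. For an edge
$e=uv$, Proposition~\ref{prop:edgewise} gives
\[
W(e)\leq
\begin{cases}
(A_u+B_u+18)+(A_v+B_v+18),&\delta_u=\delta_v=1,\\
(A_u+B_u-18)+(A_v+18),&\delta_u=0,\ \delta_v=1,\\
A_u+A_v,&\delta_u=\delta_v=0.
\end{cases}
\]
In each case $W(e)<\beta_u+\beta_v$ by Lemma~\ref{lem:vertex}. By
Proposition~\ref{prop:facewise}, this contradicts
Proposition~\ref{prop:criterion}.
\end{proof}

\begin{rem}
For $n=80$ a finite vertex has $\beta_v=18$, exactly half of the constant in
\eqref{eq:36}. Going substantially further by this method would require
information about minimal indefinite diagrams beyond their size.
\end{rem}

\end{document}
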